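\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kn}{\mathbf{K}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{Ptolemy's Inequality Detects Upper Curvature Bounds\\ in Geodesically Complete Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $\CAT(0)$ space satisfies Ptolemy's inequality. Whether the converse holds for proper geodesic spaces is a question going back to work of Foertsch, Lytchak and Schroeder from 2007. We answer it affirmatively for geodesically complete spaces, and for every curvature bound. More precisely, we prove that (1) a proper, geodesically complete geodesic space is $\CAT(\kappa)$ if and only if it satisfies the Ptolemy inequality of the model surface of curvature $\kappa$, (2) for $\kappa\le 0$ the same equivalence holds for every proper geodesic metric on a topological manifold without boundary, with no regularity assumption, and (3) it holds, without properness, for every geodesic space that has a conical blow-up at each point. The proofs test the fourth curvature set of the space on concyclic configurations, where Ptolemy's inequality is sharp. We do not settle the case of proper spaces in which geodesics cannot be prolonged.
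\end{abstract}

\tableofcontents

\section{Introduction}

Alexandrov's $\CAT(\kappa)$ condition says that geodesic triangles are no fatter than their counterparts in the model surface $M_\kappa$ of constant curvature $\kappa$. It underlies much of metric geometry and geometric group theory \cite{BH}, and there has been a long effort to recognize it from simple inequalities between distances.

\paragraph{Curvature sets.}
Gromov's $n$-th \emph{curvature set} $\Kn_n(X)$ of a metric space $X$ consists of the distance matrices of all $n$-tuples in $X$, and he proposed to study classes of spaces defined by constraints on these sets \cite[Section 1.19$_+$]{Gromov}. For geodesic spaces, the $\CAT(\kappa)$ condition is a constraint on $\Kn_4$. A constraint that is weaker on individual quadruples may nevertheless define the same class of geodesic spaces. The best known example is the theorem of Berg and Nikolaev \cite{BN}: a geodesic space is $\CAT(0)$ as soon as $d_{13}^2+d_{24}^2\le d_{12}^2+d_{23}^2+d_{34}^2+d_{41}^2$ for all quadruples.

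\paragraph{Ptolemy's inequality.}
The oldest constraint on $\Kn_4$ is
\begin{equation}\label{eq:ptolemy0}
d_{13}\,d_{24}\le d_{12}\,d_{34}+d_{23}\,d_{41}.
\end{equation}
Spaces that satisfy it are called \emph{Ptolemaic}, and all $\CAT(0)$ spaces do. Foertsch, Lytchak and Schroeder \cite{FLS} showed that geodesic Ptolemaic spaces need not be $\CAT(0)$, nor even uniquely geodesic. Their examples are not locally compact, and they proved that \emph{proper} geodesic Ptolemaic spaces do have unique geodesics. This leaves the following question, which is the background to the later work \cite{FS,MS}.

\begin{quote}
\emph{Is every proper geodesic Ptolemaic space $\CAT(0)$?}
\end{quote}

The positive answers known to us assume a smooth structure \cite{BFW}, or a second condition of nonpositive curvature \cite{FLS}.

\paragraph{Reading curvature from concyclic configurations.}
We follow G\'omez and M\'emoli \cite{GM} in considering Ptolemy's inequality for every $\kappa$. In order to compute the persistence set $\mathbf{D}^{\mathrm{VR}}_{4,1}(M_\kappa)$, the collection of degree 1 persistence diagrams of four-point subsets, they bound it by the Ptolemy inequality of $M_\kappa$ and then attain the bound with quadruples inscribed in circles. Thus concyclic quadruples lose nothing in Ptolemy's inequality, and they are enough to recover $\kappa$.

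Concyclic quadruples also appear in our proof, in a space whose curvature is unknown. Let $[u,x]$ and $[u,y]$ be geodesics of lengths $a$ and $b$, and suppose for the moment that $\kappa=0$. Choose $v\in[u,x]$ at distance $\eps b$ from $u$ and $v'\in[u,y]$ at distance $\eps a$ from $u$. In the plane, $x,v,v',y$ would lie on a circle. As $\eps\to0$, Ptolemy's inequality for this quadruple becomes the sharp law of cosines for the large triangle $uxy$, provided that the small triangle $uvv'$ is asymptotically Euclidean. We then show that Ptolemy's inequality itself supplies this proviso when geodesics can be prolonged.

\subsection{Contributions}

We call a space \emph{$\kappa$-Ptolemaic} if it satisfies the Ptolemy inequality of $M_\kappa$ (Definition \ref{def:ptolemaic}). For $\kappa=0$ this is (\ref{eq:ptolemy0}).

\paragraph{Characterization of $\CAT(\kappa)$ spaces.}
Our main result answers the question above, and its analogue for every $\kappa$, for spaces in which geodesics can be prolonged.

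\begin{theorem}\label{thm:main}
Let $\kappa\in\R$, and let $X$ be a proper, geodesically complete geodesic space. Then $X$ is $\CAT(\kappa)$ if and only if it is $\kappa$-Ptolemaic.
\end{theorem}

No bound on the dimension is assumed, and geodesics may branch. Properness cannot be dropped; see Example \ref{ex:nonproper}.

\paragraph{Topological manifolds.}
When $\kappa\le0$, geodesic completeness follows from a purely topological hypothesis.

\begin{corollary}\label{cor:manifolds}
Let $\kappa\le0$, and let $X$ be a proper geodesic space such that $H_*(X,X\setminus\{u\})\neq0$ for all $u\in X$. For instance, $X$ may be homeomorphic to a manifold without boundary. Then $X$ is $\CAT(\kappa)$ if and only if it is $\kappa$-Ptolemaic.
\end{corollary}

\paragraph{An infinitesimal criterion.}
Theorem \ref{thm:main} rests on a statement that needs no compactness. Call a point \emph{conical} if some blow-up of the space at that point is a cone (Definition \ref{def:cone}).

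\begin{theorem}\label{thm:criterion}
Let $X$ be a geodesic $\kappa$-Ptolemaic space. If the conical points of $X$ are dense in every geodesic segment of positive length, then $X$ is $\CAT(\kappa)$.
\end{theorem}

This applies, for example, to manifolds with a merely continuous Riemannian or reversible Finsler metric, and to finite complexes glued from polytopes in normed spaces, whenever they are geodesic.

\paragraph{What remains open.}
We do not answer the question for all proper geodesic spaces. By our results, a counterexample must contain a geodesic segment along which no blow-up is a cone.

\subsection{Related work}

Schoenberg \cite{Schoenberg} proved that a Ptolemaic normed space is an inner product space, and Kay \cite{Kay} treated Hilbert geometries. Buckley, Falk and Wraith \cite{BFW} showed that a complete Riemannian manifold is Ptolemaic exactly when it is $\CAT(0)$, and that Ptolemaic Finsler manifolds are Riemannian. Corollary \ref{cor:manifolds} removes all smoothness from the first of these statements.

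The closest work is \cite{FLS}. Besides the results already mentioned, it proves that a Ptolemaic space that is Busemann convex is $\CAT(0)$. Two of our ingredients come from there: the use of Schoenberg's theorem inside blow-ups, and the midpoint argument behind uniqueness of geodesics, a version of which is Lemma \ref{lemma:midpoints}. Foertsch and Schroeder \cite{FS} studied proper geodesic Ptolemaic spaces with cocompact group actions, and Miao and Schroeder \cite{MS} proved a flat strip theorem for Ptolemaic spaces. In the geodesically complete case, Theorem \ref{thm:main} makes the whole $\CAT(0)$ theory available for such questions.

The spherical and hyperbolic Ptolemy inequalities are due to Valentine \cite{V1,V2}. In Section \ref{sec:complete} we embed small balls by means of distance functions to a sphere. Lytchak and Nagano \cite{LN} use such embeddings for geodesically complete spaces that are already known to have an upper curvature bound.

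\section{Background}

A \emph{geodesic} is a distance preserving map from an interval, and $[x,y]$ denotes some geodesic from $x$ to $y$. A space is \emph{proper} if its closed balls are compact. It is \emph{geodesically complete} if every geodesic $c:[0,H]\to X$ with $H>0$ extends to a local geodesic on $[0,H+h]$ for some $h>0$.

\subsection{Model surfaces and Ptolemy's inequality}

Let $D_\kappa:=\pi/\sqrt\kappa$ if $\kappa>0$ and $D_\kappa:=\infty$ otherwise. Define
\[
\sigma(t):=\begin{cases}
\frac{2}{\sqrt\kappa}\sin\big(\frac{\sqrt\kappa}{2}t\big),&\kappa>0,\\
t,&\kappa=0,\\
\frac{2}{\sqrt{-\kappa}}\sinh\big(\frac{\sqrt{-\kappa}}{2}t\big),&\kappa<0,
\end{cases}
\qquad\text{and}\qquad \rho(x,y):=\sigma(d(x,y)).
\]
The function $\sigma$ is odd and analytic, $\sigma(t)=t+O(t^3)$, and $\sigma'>0$ on $[0,D_\kappa)$. Consider a triangle in $M_\kappa$ with sides $a,b\in(0,D_\kappa)$ enclosing an angle $\alpha$, and with third side $c$. By the half-angle formulas, the law of cosines can be written as
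\begin{equation}\label{eq:cosines}
\sigma(c)^2=P^2+Q^2-2PQ\cos\alpha,\qquad P:=\sigma'(a)\sigma(b),\quad Q:=\sigma(a)\sigma'(b).
\end{equation}
For example, if $\kappa=1$ then $P^2+Q^2=2-2\cos a\cos b$, $2PQ=2\sin a\sin b$ and $\sigma(c)^2=2-2\cos c$.

\begin{defn}\label{def:ptolemaic}
A metric space $X$ is \emph{$\kappa$-Ptolemaic} if every quadruple $(x_1,x_2,x_3,x_4)$ with perimeter $d_{12}+d_{23}+d_{34}+d_{41}<2D_\kappa$ satisfies
\begin{equation}\label{eq:ptolemy}
\rho(x_1,x_3)\,\rho(x_2,x_4)\le\rho(x_1,x_2)\,\rho(x_3,x_4)+\rho(x_2,x_3)\,\rho(x_4,x_1).
\end{equation}
\end{defn}

We always list a quadruple in the cyclic order used in (\ref{eq:ptolemy}).

A geodesic space is $\CAT(\kappa)$ if and only if, in every geodesic triangle of perimeter less than $2D_\kappa$, the distance from a vertex to any point of the opposite side is at most the corresponding distance in the comparison triangle in $M_\kappa$ \cite[II.1.7]{BH}.

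\begin{remark}[The easy implication]\label{rmk:easy}
In a $\CAT(\kappa)$ space, every quadruple of perimeter less than $2D_\kappa$ has a model in $M_\kappa$ with the same four sides and with diagonals that are at least as long \cite[II.1.11]{BH}. Since (\ref{eq:ptolemy}) holds in $M_\kappa$ \cite{V1,V2}, every $\CAT(\kappa)$ space is $\kappa$-Ptolemaic.
\end{remark}

\subsection{Blow-ups and cones}

Fix a nonprincipal ultrafilter $\U$ on $\mathbb N$. Let $u\in X$, and let $\eps_k\to0$ be positive. The corresponding \emph{blow-up} $Y$ of $X$ at $u$ consists of the sequences $(v_k)$ for which $d(u,v_k)/\eps_k$ is bounded. Its metric is
\[
d([v_k],[v_k']):=\lim_\U d(v_k,v_k')/\eps_k,
\]
and sequences at distance $0$ are identified. We write $o$ for the class of the constant sequence $u$, and $|y|:=d(o,y)$.

Geodesics $[v_k,v'_k]$ in $X$ converge to a geodesic in $Y$, which we call a \emph{limit geodesic}. In particular, $Y$ is geodesic if $X$ is. If $X$ is $\kappa$-Ptolemaic, then $Y$ is Ptolemaic, because $\sigma(\eps t)/\eps\to t$. Each $x\in X$ defines a $1$-Lipschitz function on $Y$ that vanishes at $o$:
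\[
f_x([v_k]):=\lim_\U\frac{d(x,v_k)-d(x,u)}{\eps_k}.
\]

\begin{defn}\label{def:cone}
A pointed metric space $(Y,o)$ is a \emph{cone} if the multiplicative monoid $[0,\infty)$ acts on it so that $0y=o$,
\[
d(\lambda y,\lambda y')=\lambda\, d(y,y'),\qquad\text{and}\qquad d(\lambda y,\mu y)=|\lambda-\mu|\,|y|.
\]
A point $u\in X$ is \emph{conical} if the blow-up at $u$ along some sequence $\eps_k\to0$ is a cone.
\end{defn}

For example, a subset of a normed space that is closed under multiplication by nonnegative scalars is a cone. No law of cosines is part of the definition.

We will use two classical results.

\begin{theorem}[\cite{Schoenberg}]\label{thm:schoenberg}
If the pseudometric of a seminorm $N$ on $\R^2$ satisfies (\ref{eq:ptolemy0}), then $N^2$ is a quadratic form.
\end{theorem}

\begin{theorem}[\cite{Kirchheim}]\label{thm:kirchheim}
Let $F$ be a locally Lipschitz map from an open subset of $\R^2$ to a metric space. For almost every $p$ there is a seminorm $N_p$ such that
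\[
d(F(q),F(q'))=N_p(q-q')+o(|q-p|+|q'-p|)\qquad\text{as }q,q'\to p.
\]
\end{theorem}

\section{Some properties of $\kappa$-Ptolemaic spaces}

When three of its points lie on a geodesic, Ptolemy's inequality is a convexity statement. Throughout this section, $X$ is $\kappa$-Ptolemaic.

\begin{lemma}\label{lemma:convex}
Let $a_0<D_\kappa$. There are $C,H_0>0$, depending only on $\kappa$ and $a_0$, with the following property. If $c:[0,H]\to X$ is a geodesic with $0<H\le H_0$ and $d(x,c(0))\le a_0$, then $G(\lambda):=\rho(x,c(\lambda H))$ satisfies
\[
G(\lambda)\le(1-\lambda)G(0)+\lambda G(1)+C\lambda H^2\qquad\text{for all }\lambda\in[0,1].
\]
\end{lemma}

\begin{proof}
For small $H_0$, the quadruple $(x,c(0),c(\lambda H),c(H))$ has perimeter at most $2a_0+2H<2D_\kappa$. Then (\ref{eq:ptolemy}) gives
\[
G(\lambda)\le\frac{\sigma((1-\lambda)H)}{\sigma(H)}\,G(0)+\frac{\sigma(\lambda H)}{\sigma(H)}\,G(1).
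\]
Since $\sigma(t)/t$ is an analytic function of $t^2$, the two coefficients are $1-\lambda+O(\lambda H^2)$ and $\lambda+O(\lambda H^2)$.
\end{proof}

\begin{corollary}\label{cor:convex}
Let $u,x\in X$ satisfy $d(u,x)<D_\kappa$.
\begin{enumerate}
\item If $c:[0,H]\to Y$ is a limit geodesic in a blow-up at $u$, then
\[
f_x(c(\lambda H))\le(1-\lambda)f_x(c(0))+\lambda f_x(c(H))\qquad\text{for all }\lambda\in[0,1].
\]
\item If $\gamma$ is a geodesic with $\gamma(0)=u$, then $t\mapsto d(x,\gamma(t))$ has a right derivative at $0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $a:=d(u,x)$. If $y=[v_k]$, then $\rho(x,v_k)=\sigma(a)+\eps_k\sigma'(a)f_x(y)+o(\eps_k)$ along $\U$. For geodesics of length $O(\eps_k)$, the error term in Lemma \ref{lemma:convex} is $O(\eps_k^2)$. Since $\sigma'(a)>0$, the first claim follows.

For the second, let $q(t):=\big(\rho(x,\gamma(t))-\sigma(a)\big)/t$. This function is bounded, and Lemma \ref{lemma:convex} says that $q(t)\le q(H)+CH$ whenever $0<t\le H\le H_0$. Hence $\limsup_{t\to0}q(t)\le\liminf_{H\to0}q(H)$. So $\rho(x,\gamma(t))$ has a right derivative at $0$, and therefore so does $d(x,\gamma(t))$.
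\end{proof}

\begin{lemma}\label{lemma:prolong}
Every local geodesic in $X$ of length less than $D_\kappa$ is a geodesic. Consequently, if $X$ is complete and geodesically complete, then every geodesic of positive length at most $L<D_\kappa$ extends, beyond its terminal point, to a geodesic of length $L$.
\end{lemma}

\begin{proof}
Let $c:[0,\ell]\to X$ be a local geodesic with $\ell<D_\kappa$, and let $t>0$ be maximal such that $c|_{[0,t]}$ is a geodesic. Suppose that $t<\ell$, and choose $h>0$ such that $c|_{[t-h,t+h]}$ is a geodesic. Applying (\ref{eq:ptolemy}) to $(c(0),c(t-h),c(t),c(t+h))$ gives
\[
\sigma(t)\sigma(2h)\le\sigma(h)\big(\sigma(t-h)+\rho(c(0),c(t+h))\big).
\]
The left side equals $\sigma(h)\big(\sigma(t-h)+\sigma(t+h)\big)$. Thus $d(c(0),c(t+h))\ge t+h$, contrary to the choice of $t$.

For the second claim, completeness and Zorn's lemma provide an extension that is maximal among geodesics of length at most $L$. If it were shorter than $L$, it could be prolonged to a local geodesic, which is a geodesic by the first claim.
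\end{proof}

The last lemma of this section says that distance spheres in a proper Ptolemaic space cannot be flat. The argument is that of \cite{FLS}. We give it in Appendix \ref{sec:appendix}, since we need a slightly different statement.

\begin{lemma}\label{lemma:midpoints}
Let $Y$ be a Ptolemaic space, and let $\alpha,\beta:[0,L]\to Y$ be geodesics starting at a point $o$. For each $t\in(0,L)$, let $m_t$ be a midpoint of $\alpha(t)$ and $\beta(t)$ with $d(o,m_t)\ge t$. If the set $\{m_t\}$ is totally bounded, then $\alpha=\beta$.
\end{lemma}

\section{Ptolemaic cones}

In this section, $(Y,o)$ is a geodesic Ptolemaic cone and $\Sigma:=\{y\in Y:|y|=1\}$. For $\xi,\eta\in\Sigma$, let $\angle(\xi,\eta)$ be the minimum of $\pi$ and the infimal length of a curve in $\Sigma$ from $\xi$ to $\eta$. This function satisfies the triangle inequality. We show that every triangle with a vertex at $o$ looks Euclidean from $o$. The first step is to compute the speed of curves in polar coordinates.

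\begin{lemma}\label{lemma:polar}
Let $\zeta:I\to\Sigma$ be a Lipschitz curve with metric speed $J$, and let $r:I\to(0,\infty)$ be Lipschitz. Then the curve $\theta\mapsto r(\theta)\zeta(\theta)$ has metric speed $\sqrt{r'^2+r^2J^2}$ almost everywhere.
\end{lemma}

\begin{proof}
The map $F(r,\theta):=r\zeta(\theta)$ is locally Lipschitz. Since $F(\lambda r,\theta)=\lambda F(r,\theta)$, the set of points at which the conclusion of Theorem \ref{thm:kirchheim} holds is invariant under rescaling $r$. Hence, for almost every $\theta$, it contains $(r,\theta)$ for \emph{all} $r>0$.

Let $N$ be the seminorm at such a point. Its pseudometric is a pointwise limit of rescaled Ptolemaic pseudometrics, so $N^2$ is a quadratic form by Theorem \ref{thm:schoenberg}. We have $N(1,0)=1$ and $N(0,1)=rJ(\theta)$. Moreover, $|F(r,\theta)|=r$ implies that $N(1,t)\ge1$ for all $t\in\R$. Thus $(1,0)$ and $(0,1)$ are orthogonal for $N^2$, and $N(r',1)^2=r'^2+r^2J^2$.
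\end{proof}

\begin{prop}\label{prop:cone}
Let $\xi,\eta\in\Sigma$ and $s,t>0$. Put $\alpha:=\angle(\xi,\eta)$, and consider the points $p:=s$ and $q:=te^{i\alpha}$ of $\C$. Then:
\begin{enumerate}
\item $H:=d(s\xi,t\eta)$ equals $|p-q|$.
\item Every geodesic $c$ from $s\xi$ to $t\eta$ satisfies $|c(\lambda H)|=|(1-\lambda)p+\lambda q|$ for all $\lambda\in[0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
Both claims are clear if $\xi=\eta$, so assume that $\xi\neq\eta$. Write $E(\psi):=|s-te^{i\psi}|$. This function is strictly increasing on $[0,\pi]$.

We first show that $H\le E(\alpha)$. If $\alpha=\pi$, this is the triangle inequality. Otherwise, let $\zeta:[0,\psi]\to\Sigma$ be a curve from $\xi$ to $\eta$, parametrized by arc length, with $\psi<\pi$. Let $r(\theta)e^{i\theta}$ be the polar description of the straight segment from $s$ to $te^{i\psi}$. By Lemma \ref{lemma:polar}, the curve $r(\theta)\zeta(\theta)$ has length $E(\psi)$. Letting $\psi\to\alpha$ gives $H\le E(\alpha)$.

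Now let $c$ be a geodesic from $s\xi$ to $t\eta$.

\smallskip\noindent\textbf{Case 1:} $c$ passes through $o$.

Then $H=s+t$, so $H\le E(\alpha)$ forces $\alpha=\pi$. Both claims follow.

\smallskip\noindent\textbf{Case 2:} $c$ avoids $o$.

Put $r:=|c|$ and $\zeta:=r^{-1}c$. Then $\zeta$ is a Lipschitz curve in $\Sigma$. Let $\psi(\tau)$ be the length of $\zeta|_{[0,\tau]}$. By Lemma \ref{lemma:polar}, the plane curve $\tilde c:=re^{i\psi}$ has unit speed, and it avoids the origin.

Suppose that $\psi(\tau_0)=\pi$ for some $\tau_0$. Then $\tau_0>s+r(\tau_0)$ and $H-\tau_0\ge|t-r(\tau_0)|$. This gives $H>s+t$, which is impossible. Hence $\alpha\le\psi(H)<\pi$, and
\[
H\ge|\tilde c(H)-\tilde c(0)|=E(\psi(H))\ge E(\alpha)\ge H.
\]
It follows that $\psi(H)=\alpha$ and that $\tilde c$ is the straight segment from $p$ to $q$. Since $|c|=|\tilde c|$, both claims hold.
\end{proof}

\begin{remark}\label{rmk:rays}
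Proposition \ref{prop:cone} has two immediate consequences. Every geodesic ray from $o$ has the form $t\mapsto t\xi$ for some $\xi\in\Sigma$. Also, $d(\xi,\eta)=2$ implies $\angle(\xi,\eta)=\pi$.
\end{remark}

\section{Concyclic configurations and the law of cosines}

Let $X$ be a geodesic $\kappa$-Ptolemaic space, and let $u\in X$ be conical. Fix a sequence $\eps_k\to0$ whose blow-up $Y$ is a cone. A geodesic $\gamma$ starting at $u$ determines the ray $t\mapsto[\gamma(\eps_kt)]$ in $Y$. By Remark \ref{rmk:rays}, this ray is $t\mapsto t\xi$ for some $\xi\in\Sigma$, which we call the \emph{direction} of $\gamma$.

The next proposition is the key step of the paper. It transfers the law of cosines from $Y$ to triangles of any size in $X$.

\begin{prop}\label{prop:hinge}
Let $[u,x]$ and $[u,y]$ be geodesics of lengths $a,b>0$ with directions $\xi$ and $\eta$. Suppose that $a+b+d(x,y)<2D_\kappa$. Then $d(x,y)$ is at least the third side of the triangle in $M_\kappa$ with sides $a$ and $b$ enclosing the angle $\alpha:=\angle(\xi,\eta)$.
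\end{prop}

\begin{proof}
The perimeter bound implies that $a$, $b$ and $d(x,y)$ are less than $D_\kappa$. Fix $s,t>0$, to be chosen later. Let $v_k\in[u,x]$ and $v_k'\in[u,y]$ be the points at distances $\eps_ks$ and $\eps_kt$ from $u$. They represent $s\xi$ and $t\eta$. Let $c:[0,H]\to Y$ be the limit of geodesics $[v_k,v_k']$. By Proposition \ref{prop:cone},
\[
H^2=s^2+t^2-2st\cos\alpha.
\]

\noindent\textbf{Step 1:} We bound the increments of $f_x$ and $f_y$ along $c$.

We have $f_x(s\xi)=-s$, and $f_x\ge-|\cdot|$ on all of $Y$. For $\lambda\in(0,1]$, Corollary \ref{cor:convex} and Proposition \ref{prop:cone} give
\[
f_x(t\eta)-f_x(s\xi)\ \ge\ \frac{f_x(c(\lambda H))-f_x(s\xi)}{\lambda}\ \ge\ \frac{s-|(1-\lambda)s+\lambda te^{i\alpha}|}{\lambda}.
\]
Letting $\lambda\to0$, and then exchanging the roles of $x$ and $y$, we obtain
\begin{equation}\label{eq:increments}
f_x(t\eta)-f_x(s\xi)\ge s-t\cos\alpha
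\qquad\text{and}\qquad
f_y(s\xi)-f_y(t\eta)\ge t-s\cos\alpha.
\end{equation}

\noindent\textbf{Step 2:} We apply Ptolemy's inequality.

The quadruple $(x,v_k,v_k',y)$ has perimeter at most $a+b+d(x,y)$. Hence
\[
\rho(x,v_k')\,\rho(y,v_k)-\rho(x,v_k)\,\rho(y,v_k')\le\rho(x,y)\,\rho(v_k,v_k').
\]
Divide by $\eps_k$ and take the limit along $\U$. With $P=\sigma'(a)\sigma(b)>0$ and $Q=\sigma(a)\sigma'(b)>0$ as in (\ref{eq:cosines}), the result is
\[
P\big(f_x(t\eta)-f_x(s\xi)\big)+Q\big(f_y(s\xi)-f_y(t\eta)\big)\le\rho(x,y)\,H.
\]
Together with (\ref{eq:increments}), this gives
\begin{equation}\label{eq:bilinear}
P(s-t\cos\alpha)+Q(t-s\cos\alpha)\le\rho(x,y)\,H.
\end{equation}

\noindent\textbf{Step 3:} We make the configuration concyclic.

Take $s:=P$ and $t:=Q$. The left side of (\ref{eq:bilinear}) is then $P^2+Q^2-2PQ\cos\alpha=H^2$. Hence $\rho(x,y)\ge H$, an inequality that is trivial if $H=0$. By (\ref{eq:cosines}), $H$ is the value of $\sigma$ on the third side of the model triangle. Since $\sigma$ is increasing up to $D_\kappa$, the proposition follows.
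\end{proof}

\begin{example}[The choice of $s$ and $t$ when $\kappa=0$]
Here $P=b$ and $Q=a$, so
\[
d(u,v_k)\,d(u,x)=\eps_kab=d(u,v_k')\,d(u,y).
\]
In the plane, this says that $x,v_k,v_k',y$ lie on a circle with respect to which $u$ has power $\eps_kab$. Ptolemy's inequality is then an equality, which explains why nothing is lost in Step 2.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Consider a geodesic triangle with vertices $x,y_1,y_2$ and perimeter less than $2D_\kappa$. Let $u$ be a point of the side $[y_1,y_2]$. Put $a:=d(x,u)$, and let $\bar a$ be the corresponding distance in the comparison triangle. We must show that $a\le\bar a$. Both quantities are continuous in $u$, so we may assume that $u$ is a conical interior point of the side. We may also assume that $a>0$.

Let $\xi$ be the direction of a geodesic $[u,x]$, and let $\eta_1,\eta_2$ be the directions of the two halves of the side. Since $d(\eta_1,\eta_2)=2$, we have $\angle(\eta_1,\eta_2)=\pi$. Hence the angles $\alpha_i:=\angle(\xi,\eta_i)$ satisfy $\alpha_1+\alpha_2\ge\pi$, that is,
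\[
\cos\alpha_1+\cos\alpha_2\le0.
\]
Put $b_i:=d(u,y_i)$ and $c_i:=d(x,y_i)$. The triangles $uxy_i$ have perimeter less than $2D_\kappa$, so Proposition \ref{prop:hinge} applies to both. After rescaling, $\kappa\in\{0,1,-1\}$. We add the two laws of cosines with weights that make the coefficients of $\cos\alpha_1$ and $\cos\alpha_2$ equal, and obtain
\begin{align*}
b_2c_1^2+b_1c_2^2&\ge(b_1+b_2)(a^2+b_1b_2)&&\text{if }\kappa=0,\\
\sin b_2\cos c_1+\sin b_1\cos c_2&\le\sin(b_1+b_2)\cos a&&\text{if }\kappa=1,\\
\sinh b_2\cosh c_1+\sinh b_1\cosh c_2&\ge\sinh(b_1+b_2)\cosh a&&\text{if }\kappa=-1.
\end{align*}
In the comparison triangle, the two angles at the point corresponding to $u$ add up to $\pi$. Therefore each line becomes an equality when $a$ is replaced by $\bar a$. Since $b_1+b_2<D_\kappa$, we conclude that $a\le\bar a$.
\end{proof}

\section{Geodesically complete spaces}\label{sec:complete}

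\subsection{Blow-ups are cones}

Prolonging geodesics allows us to measure small distances near $u$ from a fixed sphere around $u$. Ptolemy's inequality makes these measurements equicontinuous, and this gives each blow-up a linear structure.

\begin{prop}\label{prop:blowup}
Let $X$ be a proper, geodesically complete, geodesic $\kappa$-Ptolemaic space. Then every blow-up of $X$ is a cone.
\end{prop}

\begin{proof}
We may assume that $X$ has more than one point. Fix $u\in X$, a blow-up $Y$ at $u$ along $\eps_k\to0$, and a radius $0<r<D_\kappa/4$. Let $B$ be the open ball of radius $r$ around $u$, and let $S:=\{z\in X:d(u,z)=r\}$, which is compact. Equip $C(S)$ with the supremum norm. For $v\in B$ and $y\in Y$, define functions on $S$ by
\[
\Phi(v)(z):=d(z,v)-r\qquad\text{and}\qquad\hat y(z):=f_z(y).
\]

\noindent\textbf{Step 1:} $\Phi:B\to C(S)$ preserves distances.

It is $1$-Lipschitz. Given $v\neq v'$ in $B$, Lemma \ref{lemma:prolong} extends $[v,v']$ beyond $v'$ to a geodesic of length $2r$. This geodesic ends outside $B$, so it meets $S$ at a point $z$ beyond $v'$. Then $d(z,v)-d(z,v')=d(v,v')$.

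\smallskip\noindent\textbf{Step 2:} The map $y\mapsto\hat y$ embeds $Y$ isometrically in $C(S)$, and bounded subsets of $Y$ are totally bounded.

For $z,z'\in S$ and $v\in B$, the quadruple $(z,z',v,u)$ has perimeter at most $6r<2D_\kappa$. By (\ref{eq:ptolemy}),
\[
\sigma(r)\big(\rho(z,v)-\rho(z',v)\big)\le\rho(z,z')\,\rho(u,v).
\]
Since $\sigma$ is bi-Lipschitz on $[0,2r]$, there is a constant $C$ such that
\begin{equation}\label{eq:equicontinuity}
|\Phi(v)(z)-\Phi(v)(z')|\le C\,d(z,z')\,d(u,v).
\end{equation}
Let $y=[v_k]$. By (\ref{eq:equicontinuity}), the functions $\Phi(v_k)/\eps_k$ are uniformly bounded and uniformly Lipschitz. The Arzel\`a--Ascoli theorem shows that they converge to $\hat y$ in norm along $\U$. By Step 1, $y\mapsto\hat y$ preserves distances. Moreover, $\hat y$ is bounded by $|y|$ and is $C|y|$-Lipschitz, which gives total boundedness.

\smallskip\noindent\textbf{Step 3:} Every $y\in Y\setminus\{o\}$ lies on the ray determined by a single geodesic $\gamma$ of $X$ starting at $u$.

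Write $y=[v_k]$ with $v_k\in B\setminus\{u\}$. Extend $[u,v_k]$ to a geodesic $\gamma_k$ that ends at a point $z_k\in S$. Let $z:=\lim_\U z_k$, and let $\gamma$ be a geodesic from $u$ to $z$. Consider the two rays in $Y$ given by
\[
\alpha(t):=[\gamma_k(\eps_kt)]\qquad\text{and}\qquad\beta(t):=[\gamma(\eps_kt)].
\]
Then $\alpha(|y|)=y$ and $f_z(\beta(t))=-t$. We also have $\Phi(\gamma_k(\eps_kt))(z_k)=-\eps_kt$. Since $z_k\to z$ along $\U$, inequality (\ref{eq:equicontinuity}) gives $f_z(\alpha(t))=-t$.

Let $m_t$ be the midpoint of a limit geodesic from $\alpha(t)$ to $\beta(t)$. By Corollary \ref{cor:convex}, $f_z(m_t)\le-t$, and hence $|m_t|\ge t$. For $t$ in a bounded interval, the points $m_t$ form a totally bounded set by Step 2. Lemma \ref{lemma:midpoints} now gives $\alpha=\beta$. In particular, $y=\beta(|y|)$.

\smallskip\noindent\textbf{Step 4:} $Y$ is a cone.

Keep the notation of Step 3. By Corollary \ref{cor:convex}, for every $w\in S$ the function $t\mapsto d(w,\gamma(t))$ has a right derivative $\varphi(w)$ at $0$. Hence $\widehat{\beta(t)}=t\varphi$ for all $t\ge0$. It follows that $\lambda\hat y=\widehat{\beta(\lambda|y|)}$ for all $\lambda\ge0$. So the image of $Y$ in $C(S)$ is closed under multiplication by nonnegative scalars, and $\hat o=0$.
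\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ is $\CAT(\kappa)$, then it is $\kappa$-Ptolemaic by Remark \ref{rmk:easy}. Conversely, if $X$ is $\kappa$-Ptolemaic, then all of its points are conical by Proposition \ref{prop:blowup}, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{remark}[Busemann $G$-spaces]
A Busemann $G$-space is proper, geodesic and geodesically complete. By Theorem \ref{thm:main}, a $\kappa$-Ptolemaic $G$-space is $\CAT(\kappa)$. Berestovskii \cite{Berestovskii} proved that $G$-spaces with curvature bounded above are topological manifolds. Thus Busemann's conjecture, that every $G$-space is a manifold, holds for $\kappa$-Ptolemaic $G$-spaces.
\end{remark}

\subsection{Topological manifolds}

\begin{proof}[Proof of Corollary \ref{cor:manifolds}]
Suppose that $X$ is $\kappa$-Ptolemaic. By Theorem \ref{thm:main} and Remark \ref{rmk:easy}, it is enough to show that $X$ is geodesically complete.

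We first check that geodesics are unique; for $\kappa=0$ this is due to \cite{FLS}. Let $\alpha,\beta:[0,L]\to X$ be geodesics from $p$ to $q$. Let $m_t$ be a midpoint of $\alpha(t)$ and $\beta(t)$, and put $\delta:=d(\alpha(t),\beta(t))$. If $\delta>0$, then (\ref{eq:ptolemy}) for $(p,\alpha(t),m_t,\beta(t))$ gives
\[
\rho(p,m_t)\le\frac{2\sigma(\delta/2)}{\sigma(\delta)}\,\sigma(t).
\]
The same holds with $q$ and $L-t$ in place of $p$ and $t$. If $\kappa<0$, the fraction is less than $1$, and we get the contradiction $d(p,m_t)+d(m_t,q)<L$. If $\kappa=0$, we get $d(p,m_t)\le t$ and $d(q,m_t)\le L-t$. Hence $d(p,m_t)=t$, and $\alpha=\beta$ by Lemma \ref{lemma:midpoints}.

Since $X$ is proper, its unique geodesics depend continuously on their endpoints. So, for each $x\in X$, sliding points along geodesics towards $x$ is a contraction of $X$. Suppose that a geodesic $[x,u]$ with $x\neq u$ cannot be prolonged beyond $u$. Then $u$ lies on no geodesic $[x,w]$ with $w\neq u$, and the contraction restricts to a contraction of $X\setminus\{u\}$. This gives $H_*(X,X\setminus\{u\})=0$, contrary to the hypothesis.
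\end{proof}

\subsection{The role of properness}

\begin{example}[Geodesic completeness alone is not enough]\label{ex:nonproper}
Consider the four-point space $\{p,q,m,m'\}$ in which $d(p,q)=2$ and all other nonzero distances are $1$. It is Ptolemaic. By \cite{FLS}, it therefore embeds isometrically in a complete geodesic Ptolemaic space $Z$. Let $Z'$ be obtained by attaching a ray at every point of $Z$. This space is complete, geodesic and geodesically complete. It is not $\CAT(0)$, because $p$ and $q$ have two midpoints.

To see that $Z'$ is Ptolemaic, take a quadruple of distinct points, not all in $Z$. Choose a ray whose interior contains one of them. Lower the highest point on that ray until it meets another point of the quadruple or reaches $Z$. This subtracts the same constant from its three distances. By the triangle inequality, (\ref{eq:ptolemy0}) for the new quadruple implies (\ref{eq:ptolemy0}) for the old one. After at most four such moves, either two points coincide or all four lie in $Z$. In both cases (\ref{eq:ptolemy0}) holds.
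\end{example}

\section{Discussion and Questions}

For proper, geodesically complete geodesic spaces, Ptolemy's inequality on $\Kn_4(X)$ carries exactly the information of Alexandrov's upper curvature bound. The four-point space of Example \ref{ex:nonproper} shows that this cannot be checked one quadruple at a time. We close with three questions.

\begin{itemize}
\item \textbf{Is every proper geodesic Ptolemaic space $\CAT(0)$?}\\
We used geodesic completeness only in Proposition \ref{prop:blowup}. By Theorem \ref{thm:criterion}, it would suffice to find a dense set of conical points on each geodesic. We do not know how to do this even for doubling spaces.

\item \textbf{Does Corollary \ref{cor:manifolds} hold for $\kappa>0$?}\\
The missing ingredient is uniqueness of short geodesics. Our proof of uniqueness uses the inequality $2\sigma(\delta/2)\le\sigma(\delta)$, which fails when $\kappa>0$.

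\item \textbf{Does the persistence set $\mathbf{D}^{\mathrm{VR}}_{4,1}$ suffice?}\\
In a Ptolemaic space, every point $(t_b,t_d)$ of this set satisfies $t_d\le\sqrt2\,t_b$ \cite{GM}. Is a proper, geodesically complete geodesic space $\CAT(0)$ as soon as this weaker bound holds?
\end{itemize}

\appendix
\section{Relegated proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lemma:midpoints}]
Put $\delta_t:=d(\alpha(t),\beta(t))$. Fix $0<s<t<L$ and let $\tau:=t-s$, so that $|\delta_t-\delta_s|\le2\tau$. Define $a,b,a',b'$ by
\begin{align*}
d(\alpha(s),m_t)&=\tfrac12\delta_s+a,& d(\beta(s),m_t)&=\tfrac12\delta_s+b,\\
d(\alpha(t),m_s)&=\tfrac12\delta_t+a',& d(\beta(t),m_s)&=\tfrac12\delta_t+b'.
\end{align*}
By the triangle inequality, these four numbers have absolute value at most $2\tau$, and $a'+b'\ge0$. Ptolemy's inequality for $(o,\alpha(s),m_t,\beta(s))$ gives $t\delta_s\le s(\delta_s+a+b)$, that is,
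\[
a+b\ge\frac{\tau\delta_s}{s}.
\]

Next, apply Ptolemy's inequality to $(\alpha(s),\alpha(t),m_t,m_s)$ and to $(\beta(s),\beta(t),m_t,m_s)$, and add the results:
\[
(\tfrac12\delta_s+a)(\tfrac12\delta_t+a')+(\tfrac12\delta_s+b)(\tfrac12\delta_t+b')\le\tfrac12\delta_s\delta_t+2\tau\,d(m_s,m_t).
\]
The left side equals
\[
\tfrac12\delta_s\delta_t+\tfrac12\delta_t(a+b)+\tfrac12\delta_s(a'+b')+aa'+bb',
\]
which is at least $\tfrac12\delta_s\delta_t+\tau\delta_s\delta_t/(2s)-8\tau^2$. Therefore
\[
d(m_s,m_t)\ge\frac{\delta_s\delta_t}{4s}-4\tau.
\]
If $\delta_{t_0}>0$ for some $t_0\in(0,L)$, then the right side is bounded below by a positive constant for all $s<t$ near $t_0$. The points $m_t$ with $t$ near $t_0$ then form an infinite uniformly separated set, which contradicts total boundedness. Hence $\delta_t=0$ for all $t\in(0,L)$, and $\alpha=\beta$.
\end{proof}

\end{document}
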